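# Asymptotic normality for sampled finite renewal processes by an exact factorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that each renewal of a finite renewal process is retained independently with a fixed probability, and that the interrenewal distribution is to be recovered from i.i.d. copies of the retained process. Antunes and Pipiras estimated this distribution by reverting an estimated power series, and proved a functional central limit theorem for the estimator. We give a short proof of their theorem. The estimation error is written exactly as the convolution of a consistent kernel with an empirical residual, and Slutsky's lemma then gives the limit. No expansion of the reverted series is required, and two of the original assumptions are not used.

## 1. Introduction

### 1.1. Motivation

Network monitors often record only a random fraction of the packets that pass through them. Properties of the original packet flows must then be inferred from thinned data. Hohn and Veitch [7] studied this problem for the number of packets in a flow. Antunes and Pipiras [1] modeled a flow as a finite renewal process and treated the times between packets. Their main result, Theorem 4.3 of [1], is the subject of this note.

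### 1.2. Statement of problem and goals

A finite renewal process has $W\ge1$ renewals, separated by positive i.i.d. times which have distribution function $F_D$ and are independent of $W$. Each renewal is retained independently with probability $q\in(0,1)$. Let $W_q$ be the number retained, and let $D_{q,i}$ be the time between the $i$th and $(i+1)$th retained renewals. We observe $N$ independent copies of the retained process, empty ones included.

Fix $1\le i<s$, and let $F$ be the distribution function of $D_{q,i}$ given $W_q=s$. Then $F=A(F_D)$, where $A$ is a power series determined by the law of $W$ and powers are taken in the sense of convolution. The estimator of [1] is
$$\widehat F_D=\widehat a(\widehat F),$$
where $\widehat F$ and $\widehat A$ estimate $F$ and $A$, and $\widehat a$ is the reversion (compositional inverse) of $\widehat A$. The goal is the Gaussian limit of $\sqrt N(\widehat F_D-F_D)$ in a weighted supremum norm.

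### 1.3. Method of proof

Let $a$ be the reversion of $A$. The proof in [1] compares $\widehat a(\widehat F)$ with $a(F)$, and so has to linearize $\widehat a-a$. We use instead that the *estimated* series also returns the true distribution:
$$F_D=\widehat a\big(\widehat A(F_D)\big).$$
The error is therefore a difference of two values of one power series, and it factors:
$$\widehat F_D-F_D=K_N*\big(\widehat F-\widehat A(F_D)\big).\tag{1.1}$$
The second factor is linear in $(\widehat A,\widehat F)$. The kernel $K_N$ only has to be bounded and consistent, and for this a Cauchy estimate is enough.

### 1.4. Contributions to the literature

The only earlier proof that we know is the one in [1]. It passes to a Skorokhod representation and splits the error into three terms. One term is handled by a theorem of Bøgsted and Pitts [3]. Another is split into four remainders, whose control requires Taylor bounds for compositions of power series. The last is a cross term. The identity (1.1) removes all of these steps. Our external tools are Donsker's theorem, Lagrange's inversion formula and the basic rules of weak convergence.

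Several ingredients are not new. The identities of Section 3 go back to [7] and [1]. Proposition 4.1 is Proposition 4.6 of [1] in a stronger norm, and its proof uses the same truncation idea. Exponentially weighted norms and the telescoping of convolution powers are used in the decompounding work of Buchmann and Grübel [4]; see also [3]. Lemma 2.1 is a Helly–Bray argument of the kind found in Gill [6]. Inserting the true parameter into an estimated equation is a standard device for Z-estimators ([9], Section 5.3). What we add is the use of (1.1) in this problem. All the auxiliary results are proved below.

Related later work concerns different questions, such as non-Gaussian limits in estimating the law of $W$ [5] and density decompounding with a known count distribution [2].

### 1.5. Structure of the paper

Section 2 fixes notation and states the standard facts that we use. Section 3 computes two conditional expectations. Section 4 defines the estimators and proves the theorem. The proofs of two auxiliary results are in Appendix A.

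## 2. Notation and other preliminaries

Put $p=1-q$ and $\pi=P(W_q=s)$, and assume $\pi>0$. Let $f_W$ be the probability mass function of $W$. For a function $V$ of one retained process, $\overline V$ is its average over the $N$ copies, and $\mathbb G_NV=\sqrt N(\overline V-EV)$.

We identify a sequence $x$ with the power series $x(z)=\sum_n x_nz^n$, and write
$$\mathcal G_x(r)=\sum_n|x_n|r^n,\qquad \nu_x(\sigma)=\min_{|z|=\sigma}|x(z)|.$$
Let $r_0(x)$ be the supremum of those $\sigma_0$, not exceeding the radius of convergence of $x$, for which $\nu_x(\sigma)>0$ whenever $0<\sigma<\sigma_0$. The Banach space of real series with norm $\mathcal G_x(z_0)$ is denoted by $\ell_{1,z_0}$.

For $\tau\ge0$, let $D_\tau$ be the space of real functions on $[0,\infty)$ with
$$\|h\|_\tau=\sup_{t\ge0}e^{-\tau t}|h(t)|<\infty.$$
We identify a locally finite signed measure $\mu$ on $[0,\infty)$ with the function $t\mapsto\mu([0,t])$. The measures with
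$$|\mu|_\tau=\int e^{-\tau u}\,|\mu|(du)<\infty$$
form a commutative Banach algebra $\mathcal M$ under convolution. For a probability distribution, $|\mu|_\tau$ is its Laplace transform at $\tau$. For Borel $h$, put $(\mu*h)(t)=\int_{[0,t]}h(t-u)\,\mu(du)$. Directly from the definitions,
$$\|\mu*h\|_\tau\le|\mu|_\tau\|h\|_\tau,\qquad \|\mu\|_\tau\le|\mu|_\tau.\tag{2.1}$$

If $\mathcal G_x(|\mu|_\tau)<\infty$, then $x(\mu)=\sum_nx_n\mu^{*n}$ belongs to $\mathcal M$, and $|x(\mu)|_\tau\le\mathcal G_x(|\mu|_\tau)$. Absolutely convergent series can be rearranged. Hence products of such series correspond to convolutions, and
$$(x\circ y)(\mu)=x(y(\mu))\quad\text{if } y_0=0\text{ and }\mathcal G_x(\mathcal G_y(|\mu|_\tau))<\infty.\tag{2.2}$$
The following lemma is proved in Appendix A.

**Lemma 2.1.** *Let $\mathcal D$ be the closure of $\mathcal M$ in $D_\tau$, and let $C<\infty$. The map $(\mu,h)\mapsto\mu*h$ from $\{\mu:|\mu|_\tau\le C\}\times\mathcal D$ to $D_\tau$ is continuous when all three spaces carry the distance given by $\|\cdot\|_\tau$.*

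Convergence in distribution, written $\stackrel d\to$, is defined with outer expectations, as in [9], Chapter 18. It implies convergence of the expectations of all bounded continuous functionals that are measurable for the ball $\sigma$-field. We use the portmanteau theorem, Slutsky's lemma and the continuous mapping theorem ([9], 18.9–18.11), together with two classical results.

- *Donsker's theorem* ([9], Theorems 19.3 and 18.14, with the multivariate central limit theorem). Let $T$ be $[0,\infty]$-valued, and let $V_1,\dots,V_J$ be square integrable. Then $\{\mathbb G_N1_{\{T\le t\}}\}_{t\ge0}$ and $\mathbb G_NV_1,\dots,\mathbb G_NV_J$ converge jointly in $D_0\times\mathbb R^J$ to a tight zero-mean Gaussian limit with the same covariances.
- *Lagrange's formula* ([8], Theorem 5.4.2). If $x_0=0$ and $x_1\ne0$, the reversion $y$ of $x$ satisfies
$$ny_n=[z^{n-1}]\,\big(z/x(z)\big)^n,\qquad n\ge1.\tag{2.3}$$
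In particular, $y_n$ is a continuous function of $(x_1,\dots,x_n)$.

## 3. From the renewal process to its sample

The estimators are built from the variables
$$Y_w=\binom{W_q}{w}\frac{(-p)^{W_q-w}}{q^{W_q}},\qquad I=1_{\{W_q=s\}},\qquad I_t=1_{\{W_q=s,\ D_{q,i}\le t\}},$$
and the polynomials
$$Q_w(z)=q^sp^{w-s}\sum_{n=1}^{w-s+1}\binom{w-n}{s-1}z^n.$$
Here $Y_w=0$ if $W_q<w$, and $Q_w=0$ if $w<s$. Set
$$A=\frac1\pi\sum_{w\ge s}f_W(w)Q_w,\qquad R_{q,w}=EY_w^2=\sum_{k\ge w}\binom kw^2\frac{p^{2(k-w)}}{q^{2k}}P(W_q=k).$$
These are the quantities $A_s$ and $R_{q,w}$ of [1]. The coefficients of $A$ are nonnegative, with $A_0=0$ and $A_1>0$. Thus $A$ has a reversion $a$.

**Lemma 3.1.** *We have $F=A(F_D)$. If $R_{q,w}<\infty$, then $EY_w=f_W(w)$.*

*Proof.* Given $W=w$, each $s$-subset of $\{1,\dots,w\}$ is the retained set with probability $q^sp^{w-s}$. Consider the subsets $\{u_1<\dots<u_s\}$ with $u_{i+1}-u_i=n$. Deleting the positions $u_i+1,\dots,u_{i+1}$ puts them in bijection with the $(s-1)$-subsets of $\{1,\dots,w-n\}$. For each of them, $D_{q,i}$ has law $F_D^{*n}$. Hence $E(I_t\mid W=w)=Q_w(F_D)(t)$, and averaging over $w$ gives $F=A(F_D)$.

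Next, $\sum_{w\ge0}Y_wz^w=((z-p)/q)^{W_q}$. Given $W=n$, this polynomial has expectation $(p+(z-p))^n=z^n$. Thus $E(Y_w\mid W)=1_{\{W=w\}}$. Since $Y_w$ is integrable, the second claim follows. ∎

## 4. From the sample back to the renewal process

### 4.1. The basic estimators

In the present notation, the estimators of [1] are
$$\widehat f_W(w)=\overline Y_w,\qquad \widehat A=\frac1{\overline I}\sum_{w\ge s}\overline Y_w\,Q_w,\qquad \widehat F(t)=\frac{\overline I_t}{\overline I}.$$
Here and below, an estimator may be given any value on the event where its formula is undefined. That event will always have probability tending to zero.

The moment assumption is that, for some $z_0\ge1$,
$$\sum_{w=1}^\infty\sqrt{R_{q,w}}\;p^wz_0^ww^s<\infty.\tag{4.1}$$
Let $\mathbb GY_w$, $\mathbb GI$ and $\mathbb GI_t$ be zero-mean jointly Gaussian variables with the covariances of $Y_w$, $I$ and $I_t$. We may take $\mathbb GI_t=B(\pi F(t))$, where $B$ is a Brownian bridge. In [1], the variables $\mathbb GY_w$ and $\mathbb GI$ are called $S(\xi)_w$ and $\eta$. Define
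$$\zeta=\frac1\pi\Big(\sum_{w\ge s}(\mathbb GY_w)\,Q_w-(\mathbb GI)\,A\Big),\qquad Z(t)=\frac{\mathbb GI_t-(\mathbb GI)F(t)}\pi.\tag{4.2}$$
The next result is proved in Appendix A.

**Proposition 4.1.** *Under (4.1), $A\in\ell_{1,z_0}$ and*
$$(\zeta_N,Z_N):=\sqrt N\,(\widehat A-A,\ \widehat F-F)\stackrel d\to(\zeta,Z)\quad\text{in }\ell_{1,z_0}\times D_0.$$

**Remark 4.1.** With $c=\binom sw q^{-s}(-p)^{s-w}$, we have
$$\operatorname{Cov}(Y_w,I_t)=\pi F(t)\big(c-f_W(w)\big).$$
The third covariance displayed before Proposition 4.6 of [1] has $c\pi$ in place of $f_W(w)$. This is a slip, since as $t\to\infty$ that covariance must agree with the first one in the same display. Proposition 4.1 shows that (4.2) is the limit to which Theorem 4.3 of [1] refers.

### 4.2. Distribution of interrenewal times

Let $\widehat a$ be the reversion of $\widehat A$, and put $\widehat F_D=\sum_{n\ge1}\widehat a_n\widehat F^{*n}$.

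**Theorem 4.1** ([1], Theorem 4.3)**.** *Suppose that (4.1) holds with $z_0\ge1$. Let $\tau>0$ be such that $\theta=\int e^{-\tau u}F(du)$ satisfies*
$$\mathcal G_a(\theta)\le z_0,\tag{4.3}$$
$$\mathcal G_A(\mathcal G_a(\theta))<\sup_{0<\sigma<r_0(A)\wedge z_0}\nu_A(\sigma).\tag{4.4}$$
*Then, with probability tending to one, the series defining $\widehat F_D$ converges in $D_\tau$. Moreover,*
$$\sqrt N(\widehat F_D-F_D)\stackrel d\to X\quad\text{in }D_\tau,$$
*where $X$ is the zero-mean Gaussian process*
$$X=-\sum_{n=1}^\infty\big(a'\cdot(\zeta\circ a)\big)_nF^{*n}+\Big(\sum_{n=1}^\infty na_nF^{*(n-1)}\Big)*Z.\tag{4.5}$$

The dot in (4.5) is the product of power series, that is, the convolution of their coefficient sequences.

**Remark 4.2.** The statement in [1] also assumes the two conditions of its Theorem 4.2, the inversion theorem of [3]. They are not needed here. Condition (4.3) is used only to write the limit in the form (4.5).

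*Proof of Theorem 4.1.*

*Step 1: a bound on $\widehat a_n$.* Since $\mathcal G_A(\mathcal G_a(\theta))\ge A_1a_1\theta=\theta$, condition (4.4) provides $\sigma\in(0,z_0)$ and numbers $r,m$ such that $A(z)/z$ has no zero in $|z|\le\sigma$ and
$$\theta<r<m<\nu_A(\sigma).$$
Let $\Omega_N$ be the event that $\overline I>0$, that $\widehat A(z)/z$ has no zero in $|z|\le\sigma$, and that
$$\nu_{\widehat A}(\sigma)\ge m,\qquad |\widehat F|_\tau\le r,\qquad \mathcal G_{\widehat A}(|F_D|_\tau)\le r.$$
By Proposition 4.1, $\mathcal G_{\widehat A-A}(z_0)\to0$ in probability. Hence, in probability, $\widehat A(z)/z\to A(z)/z$ uniformly on $|z|\le\sigma$. Since $|F_D|_\tau\le1\le z_0$, we also get
$$\mathcal G_{\widehat A}(|F_D|_\tau)\to\mathcal G_A(|F_D|_\tau)=\theta,$$
where the equality is the Laplace transform of $F=A(F_D)$. Finally, $\overline I\to\pi$ and $|\widehat F|_\tau\to\theta$ by the law of large numbers. Therefore $P(\Omega_N)\to1$.

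On $\Omega_N$, the function $z/\widehat A(z)$ is analytic on $|z|\le\sigma$, and its modulus is at most $\sigma/m$ on the boundary. Cauchy's estimate in (2.3) gives
$$n|\widehat a_n|\le\sigma^{1-n}(\sigma/m)^n=\sigma m^{-n}.\tag{4.6}$$
The same bound holds for $a_n$.

*Step 2: the factorization.* Work on $\Omega_N$, and put $H=\widehat A(F_D)$, so that $|H|_\tau\le r$. By (4.6), $\mathcal G_{\widehat a}(r)<\infty$. Hence $\widehat F_D=\widehat a(\widehat F)$ converges in $\mathcal M$, and so in $D_\tau$. Also, (2.2) gives
$$F_D=(\widehat a\circ\widehat A)(F_D)=\widehat a(H).$$
Subtracting, and factoring each $\widehat F^{*n}-H^{*n}$, we obtain
$$\sqrt N(\widehat F_D-F_D)=K_N*U_N,\tag{4.7}$$
where
$$K_N=\sum_{n=1}^\infty\widehat a_n\sum_{j=0}^{n-1}\widehat F^{*j}*H^{*(n-1-j)},\qquad U_N=\sqrt N(\widehat F-H)=Z_N-\zeta_N(F_D).$$
The last equality uses $F=A(F_D)$.

By (4.6), the $n$th term of $K_N$ has $|\cdot|_\tau$-norm at most $\sigma m^{-n}r^{n-1}$. Consequently $|K_N|_\tau\le C:=\sigma/(m-r)$. The same bounds hold for $K=a'(F)=\sum_nna_nF^{*(n-1)}$. Off $\Omega_N$, set $K_N=K$ and $U_N=0$.

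*Step 3: the limit.* The linear map $x\mapsto x(F_D)$ is bounded from $\ell_{1,z_0}$ to $D_\tau$, because $|F_D|_\tau\le z_0$. Proposition 4.1 therefore gives
$$U_N\stackrel d\to U:=Z-\zeta(F_D)\quad\text{in }D_\tau.$$
Each $U_N$ lies in the closed set $\mathcal D$. By the portmanteau theorem, $U\in\mathcal D$ almost surely.

Proposition 4.1 and (2.3) also show that $\widehat a_n\to a_n$, $\|\widehat F-F\|_\tau\to0$ and $\|H-F\|_\tau\to0$ in probability. By Lemma 2.1, each term of $K_N$ then converges in $\|\cdot\|_\tau$, in probability, to the corresponding term of $K$. The summable bounds of Step 2 give $\|K_N-K\|_\tau\to0$ in probability.

By Slutsky's lemma, $(K_N,U_N)\stackrel d\to(K,U)$. Lemma 2.1, the continuous mapping theorem and (4.7) now yield
$$\sqrt N(\widehat F_D-F_D)\stackrel d\to K*U=K*Z-K*\zeta(F_D).$$
The limit is zero-mean Gaussian, being a continuous linear image of $(\zeta,Z)$.

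It remains to recognize (4.5). As in Step 2, $F_D=a(F)$. By (4.3), $\mathcal G_\zeta(\mathcal G_a(\theta))\le\mathcal G_\zeta(z_0)<\infty$ almost surely. So (2.2) gives $\zeta(F_D)=(\zeta\circ a)(F)$, and hence $K*\zeta(F_D)=\big(a'\cdot(\zeta\circ a)\big)(F)$. ∎

## Appendix A: Proofs

*Proof of Lemma 2.1.* For any $g\in\mathcal M$,
$$\mu_1*h_1-\mu*h=\mu_1*(h_1-g)+g*(\mu_1-\mu)+\mu*(g-h).$$
By (2.1), the $\|\cdot\|_\tau$-norm of this function is at most
$$C\|h_1-g\|_\tau+|g|_\tau\|\mu_1-\mu\|_\tau+C\|g-h\|_\tau.$$
As $(\mu_1,h_1)\to(\mu,h)$, the bound tends to $2C\|g-h\|_\tau$. Since $h\in\mathcal D$, this can be made arbitrarily small by the choice of $g$. ∎

*Proof of Proposition 4.1.* We have $\sum_{n=1}^{w-s+1}\binom{w-n}{s-1}=\binom ws\le w^s$ and $z_0\ge1$, so
$$\mathcal G_{Q_w}(z_0)\le(q/p)^s\,p^wz_0^ww^s.$$
By (4.1), the numbers $\varepsilon_J=\sum_{w>J}\sqrt{R_{q,w}}\,\mathcal G_{Q_w}(z_0)$ are finite and tend to zero. Lemma 3.1 gives $f_W(w)=EY_w\le\sqrt{R_{q,w}}$, and hence $A\in\ell_{1,z_0}$.

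Put
$$L_N=\sum_w(\mathbb G_NY_w)Q_w,\qquad L=\sum_w(\mathbb GY_w)Q_w.$$
Both $E|\mathbb G_NY_w|$ and $E|\mathbb GY_w|$ are at most $\sqrt{R_{q,w}}$. Thus both series converge in $\ell_{1,z_0}$ almost surely. Moreover, truncating either of them at $w\le J$ causes an error of expected norm at most $\varepsilon_J$.

Apply Donsker's theorem with $T=D_{q,i}$ on $\{W_q=s\}$ and $T=\infty$ elsewhere, and with the variables $I,Y_1,\dots,Y_J$. It gives
$$(L_N,\ \mathbb G_NI,\ \mathbb G_NI_\cdot)\stackrel d\to(L,\ \mathbb GI,\ \mathbb GI_\cdot)\tag{A.1}$$
with $L_N$ and $L$ replaced by their truncations. For a bounded 1-Lipschitz test function, removing the truncation changes the (outer) expectation on each side by at most $\varepsilon_J$, uniformly in $N$. Letting $J\to\infty$ proves (A.1) itself, in $\ell_{1,z_0}\times\mathbb R\times D_0$.

Finally, when $\overline I>0$, the definitions give
$$\overline I\,\zeta_N=L_N-(\mathbb G_NI)A,\qquad \overline I\,Z_N(t)=\mathbb G_NI_t-(\mathbb G_NI)F(t).$$
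Since $\overline I\to\pi>0$, the result follows from (A.1) and Slutsky's lemma. ∎

## References

[1] Antunes, N. and Pipiras, V. (2011). Probabilistic sampling of finite renewal processes. *Bernoulli* **17** 1285–1326.

[2] Belomestny, D., Morozova, E. and Panov, V. (2024). Decompounding under general mixing distributions. arXiv:2405.05419.

[3] Bøgsted, M. and Pitts, S.M. (2010). Decompounding random sums: A nonparametric approach. *Ann. Inst. Statist. Math.* **62** 855–872.

[4] Buchmann, B. and Grübel, R. (2003). Decompounding: An estimation problem for Poisson random sums. *Ann. Statist.* **31** 1054–1074.

[5] Chaudhuri, R. and Pipiras, V. (2016). Non-Gaussian semi-stable laws arising in sampling of finite point processes. *Bernoulli* **22** 1055–1092.

[6] Gill, R.D. (1989). Non- and semi-parametric maximum likelihood estimators and the von Mises method (Part 1). *Scand. J. Statist.* **16** 97–128.

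[7] Hohn, N. and Veitch, D. (2006). Inverting sampled traffic. *IEEE/ACM Trans. Netw.* **14** 68–80.

[8] Stanley, R.P. (1999). *Enumerative Combinatorics, Vol. 2*. Cambridge: Cambridge Univ. Press.

[9] van der Vaart, A.W. (1998). *Asymptotic Statistics*. Cambridge: Cambridge Univ. Press.
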